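\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\Hn}{\mathbb{H}^{n+1}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\del}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\nh}{\tfrac{n}{2}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\abs}[1]{\left|#1 \right|}
\newcommand{\brak}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title[Optimal resonance growth on hyperbolic space]{Optimal resonance growth for large perturbations of hyperbolic space}
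\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J50, 35P25; Secondary 47A40}

\begin{abstract}
We prove optimal lower bounds on the number of resonances for compactly supported perturbations of the Laplacian on $\Hn$ in odd dimensions, where the Laplacian itself has no resonances. The counting function is shown to be comparable to $t^{n+1}$ for every smooth real potential that is supported in a large ball and nonzero on a substantial part of it. No sign, symmetry, or genericity is assumed. The same growth holds for every smooth Dirichlet or Neumann obstacle containing a ball of radius greater than $\log(1+\sqrt2)$, and for an open dense set of bounded real potentials in a large ball. In each case the lower bound is supplied by the resonances on the real axis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro.sec}

Let $\Delta$ be the positive Laplacian on $\Hn$ and let $V\in L^\infty_{\rm cpt}(\Hn,\bbR)$. The resolvent $R_V(s):=(\Delta+V-s(n-s))^{-1}$ continues meromorphically from $\re s>\nh$ to $\bbC$. Its poles, repeated according to multiplicity, form the resonance set $\calR_V$. The counting function
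\[
N_V(t):=\#\left\{\zeta\in\calR_V:\ \abs{\zeta-\nh}\le t\right\}
\]
satisfies
\begin{equation}\label{upper}
N_V(t)=O(t^{n+1}),
\end{equation}
and so does the counting function of an obstacle \cite{Borthwick,BC}. The basic question is whether a matching lower bound holds. For $n$ odd, the Laplacian already has this many resonances. For $n$ even it has none, so that all of them must be created by the perturbation. \emph{We assume throughout that $n$ is even.}

Optimal lower bounds have been available in two situations. The first is spherical symmetry: Borthwick \cite{Borthwick} proved a Weyl law for a spherical obstacle, and Borthwick--Crompton \cite{BC} proved one for radial potentials vanishing to finite order at the edge of the support. The second is genericity: a dense $G_\delta$ set of potentials \cite{BC}, or of metrics \cite{BCHP}, has the maximal order of growth along some sequence of values of $t$. Results of this kind do not say whether a given potential belongs to the generic set. For a given $V\in C_0^\infty(\Hn,\bbR)$, Borthwick--Wang \cite{BW} showed that $N_V(t)\ne O(t)$ if $\calR_V$ is nonempty, and that $\calR_V$ is nonempty if $V\ne0$ and $n=2$.

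The published results for $\bbR^d$ with $d\ge3$ odd are similar; see \cite{Zworski:survey} for a survey. Growth of order $t^d$ is known for classes of radial potentials \cite{Zworski:radial}, for generic potentials along a sequence \cite{CH,DV,Cunningham}, and under strong trapping assumptions \cite{Stefanov}. For general obstacles and potentials of one sign, Lax--Phillips \cite{LP} and Vasy \cite{Vasy} obtained order $t^{d-1}$. For general smooth real potentials, S\'a Barreto \cite{SaBarreto} obtained order $t$.

Our main result gives the optimal bound for all smooth real potentials whose support is large in the following sense. Let $N_V^\bbR(t)$ count the real resonances in $[\nh-t,\nh]$.

\begin{theorem}\label{main.thm}
There is a constant $C_n$ with the following property. Suppose that $V\in C_0^\infty(\Hn,\bbR)$ is supported in a closed ball $B$ and that
\begin{equation}\label{vol.hyp}
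\vol\{V\ne0\}\ge C_n(\vol B)^{9/10}.
\end{equation}
Then there is $c>0$, depending only on the radius of $B$, such that
\[
N_V(t)\ge N_V^\bbR(t)\ge c\,t^{n+1}
\]
for all sufficiently large $t$. In particular $N_V(t)\asymp t^{n+1}$. Smoothness may be replaced by the assumption that $V$ is bounded and does not change sign.
\end{theorem}

The hypothesis concerns only the set where $V$ is nonzero. It holds, for example, whenever $V$ is nonzero on half of a sufficiently large ball containing its support, however small or oscillatory $V$ may be.

If the perturbation has a sign near its outer edge, then the threshold and the constant can be made explicit. For $\alpha\ge0$ and $r>0$, set
\begin{equation}\label{H.def}
\begin{split}
H(\alpha,r)&:=(1+\alpha)\log(1+\alpha)+(1-\alpha)\log\abs{1-\alpha}\\
&\qquad+2\max_{\abs{y}<r}\Bigl[\alpha y+\log\frac{\cosh r-\cosh y}{\sinh r}\Bigr].
\end{split}
\end{equation}
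This is the restriction to real $\alpha$ of the function denoted $H$ in \cite{Borthwick,BC}. It increases strictly to infinity with $\alpha$, and satisfies $H(0,r)=2\log\tanh\frac r2$ and $H(1,r)=2\log\sinh r$. Hence it has a unique zero $\alpha=\varrho(r)$, continuous in $r$, and $\varrho(r)<1$ exactly when $r>\log(1+\sqrt2)$.

\begin{theorem}\label{sign.thm}
Let $r_2>\log(1+\sqrt2)$, and consider either of the following operators.
\begin{enumerate}
\item The Dirichlet or Neumann Laplacian outside a compact obstacle, with smooth boundary and connected complement, that contains a ball of radius $r_2$.
\item The operator $\Delta+V$ with $V\in L^\infty_{\rm cpt}(\Hn,\bbR)$, where for some $r_1<r_2$ the potential does not change sign on $\{r>r_1\}$ and is nonzero almost everywhere on $\{r_1<r<r_2\}$. Here $r$ is the distance from a fixed origin.
\end{enumerate}
Then the counting function of the real resonances satisfies
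\begin{equation}\label{sign.bound}
\liminf_{t\to\infty}\frac{N^\bbR(t)}{t^{n+1}}\ge\frac{2}{(n+1)!}\left(\varrho(r_2)^{-n}-1\right)>0.
\end{equation}
\end{theorem}

No assumption is made on the topology of the obstacle or on trapping. Radial potentials show that both the constant and the radius $\log(1+\sqrt2)$ are sharp; see \S\ref{sharp.sec}. Thus a size hypothesis is necessary for the statements about real resonances. We do not decide here whether $N_V(t)\asymp t^{n+1}$ for potentials with small support.

For bounded potentials of arbitrary sign, the proof of Theorem~\ref{main.thm} gives an explicit open set on which the lower bound holds for all large $t$.

\begin{theorem}\label{generic.thm}
Let $B$ be a ball whose radius exceeds a constant depending only on $n$. Let $\mathcal G$ be the set of $V\in L^\infty(B,\bbR)$ whose integral is nonzero along more than one third of the geodesics meeting $B$, with respect to Liouville measure. Then $\mathcal G$ is open and dense, and $N_V(t)\asymp t^{n+1}$ for every $V\in\mathcal G$.
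\end{theorem}

Our starting point is the method of Lax--Phillips \cite{LP}, who found purely imaginary Euclidean resonances by following the eigenvalues of a self-adjoint family through zero. In their setting this gives one crossing per active spherical harmonic, which falls one power of $t$ short. On $\Hn$ the free scattering matrix changes sign, on all harmonics of high degree, each time $s$ passes an integer. A large perturbation of one sign dominates the free term on many of these harmonics, and so the crossings recur in every other unit interval. This recovers the missing power of $t$. To remove the sign condition we need three further steps:
\begin{enumerate}
\item On the critical line, almost every geodesic that meets $\{V\ne0\}$ contributes to the scattering matrix. Where the X-ray transform of $V$ vanishes, the third term of the symbol has a definite sign.
\item Many nontrivial singular values on the critical line force exponential growth at some point of the physical half-plane.
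\item Growth that is nearly maximal leaves little room for zeros, by the Blaschke condition. The perturbation therefore cannot change sign in step with the free scattering matrix.
\end{enumerate}

The scattering matrix is put into a convenient form in \S\ref{scat.sec}. In \S\ref{count.sec} we give the crossing argument and prove Theorem~\ref{sign.thm}. The three steps above occupy \S\ref{asym.sec}, \S\ref{growth.sec}, and \S\ref{final.sec}, and the last of these sections ends with the proofs of Theorems~\ref{main.thm} and~\ref{generic.thm}. An estimate for bounded analytic functions is placed in the appendix.

\section{The relative scattering matrix in $\Hn$}\label{scat.sec}

We write $s=\nh+z$, so that the physical half-plane is $\re z>0$, and set
\[
\Delta_z:=\Delta-\tfrac{n^2}4+z^2,\qquad G_V(z):=R_V(\nh+z).
\]
The transpose of an operator $A$ is denoted $A^t$, and its singular values are $\sigma_1(A)\ge\sigma_2(A)\ge\cdots$. Thus $\norm{\Lambda^kA}=\sigma_1(A)\cdots\sigma_k(A)$. Constants written $C_n$ depend only on $n$. Other constants may depend on the perturbation.

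\subsection{The model operator}

Since $n$ is even, the free resolvent has the kernel
\begin{equation}\label{G0.kernel}
G_0(z;x,x')=\frac1{2z}\Bigl(\frac{-1}{2\pi\sinh r}\,\del_r\Bigr)^{n/2}e^{-zr},\qquad r=\dist(x,x').
\end{equation}
For any bounded, compactly supported $\chi$, Guillarmou \cite[Prop.~3.2]{Guillarmou} gives
\begin{equation}\label{G0.est}
\norm{\chi G_0(z)\chi}\le C\abs{z}^{-1}\quad\text{for }\re z>-\tfrac18,\ \abs z\ge1.
\end{equation}
For $x=(r,\theta)$ in polar coordinates and $\omega\in S^n$, let
\[
p(x,\omega):=(\cosh r-\theta\cdot\omega\,\sinh r)^{-1},\qquad E(z)f(x):=\int_{S^n}p(x,\omega)^{\frac n2+z}f(\omega)\,d\omega.
\]
In this normalization, the standard relation between the resolvent and the Poisson operator (see \cite[\S3.1]{BC}) reads
\begin{equation}\label{stone}
G_0(-z)-G_0(z)=\gamma(z)E(z)E(-z)^t,\qquad \gamma(z):=\frac{z}{2(2\pi)^n}\prod_{i=1}^{n/2-1}(i^2-z^2).
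\end{equation}

Let $\calP_L$ be the real span of the spherical harmonics of degree at most $L$, and let $\Pi_L$ be the corresponding orthogonal projection. We have $d_L:=\dim\calP_L\sim\frac2{n!}L^n$. If $Y$ is a spherical harmonic of degree $l$, then the Funk--Hecke and Rodrigues formulas, followed by the substitution $e^y=p$, give $E(z)Y=(\sinh r)^{-n/2}v_l(z;r)Y$, where
\begin{equation}\label{vl.def}
v_l(z;r)=(2\pi)^{\frac n2}\frac{(\frac n2+z)_l}{j!}\int_{-r}^re^{zy}\Bigl(\frac{\cosh r-\cosh y}{\sinh r}\Bigr)^jdy,\qquad j:=l+\nh-1.
\end{equation}
Here $(c)_l=c(c+1)\cdots(c+l-1)$. The integral is even in $z$. Therefore $E(-z)=E(z)b(z)$, where $b(z)$ acts on harmonics of degree $l$ as multiplication by the finite Blaschke product
\begin{equation}\label{bl.def}
b_l(z):=\prod_{i=n/2}^{n/2+l-1}\frac{i-z}{i+z}.
\end{equation}
In particular $\norm{b(z)}\le1$ for $\re z\ge0$.

\subsection{Scattering determinant}

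Let $V$ be real, bounded, and supported in the closed ball of radius $r_0$ about the origin. From now on $\chi$ is the characteristic function of this ball. By \eqref{G0.est} there is an integer $a_0>n$ such that
\[
T(z):=(1+VG_0(z)\chi)^{-1}V=V-VG_V(z)V
\]
is holomorphic and bounded on $\calU:=\{\re z>-\frac18,\ \abs z>a_0-1\}$, with $T(z)=V+O(\abs z^{-1})$. On $\calU$ we define
\begin{equation}\label{KF.def}
\begin{split}
K(z)&:=\gamma(z)E(z)^tT(z)E(z),\\
F(z)&:=\gamma(z)E(-z)^tT(z)E(z)=b(z)K(z).
\end{split}
\end{equation}
These are holomorphic families of trace class operators on $L^2(S^n)$. Replacing $z$ by $\bar z$ conjugates their kernels, and $K(z)^t=K(z)$.

The scattering matrix $S_V$ sends the coefficient of $\rho^{n/2-z}$ in a generalized eigenfunction to the coefficient of $\rho^{n/2+z}$, where $\rho=2e^{-r}$. We call these the incoming and outgoing coefficients. Let $\tau(z)$ be the determinant of $S_VS_0^{-1}$ at $s=\nh+z$.

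\begin{prop}\label{tau.prop}
We have $\tau(z)=\det(1+F(z))$. For real $a\ge a_0$, the order of vanishing of $\tau$ at $a$ equals the multiplicity of $\nh-a$ as a resonance.
\end{prop}

\begin{proof}
The first statement is essentially \cite[Lemma~3.3]{BC}. We give a derivation that will apply to obstacles as well. Take $\re z>a_0$ with $2z\notin\bbZ$. For a compactly supported distribution $g$, the function $G_0(z)g$ has incoming coefficient zero and outgoing coefficient $c(z)E(z)^tg$, with $c(z)$ a nonzero scalar. By \eqref{stone}, $\gamma EbE^tg$ then has outgoing coefficient $-cE^tg$. Every spherical harmonic is of the form $bE^tg$, so $Ef$ has outgoing coefficient $-c\gamma^{-1}b^{-1}f$. Its incoming coefficient is a scalar multiple of $f$. The perturbed eigenfunction with the same incoming coefficient is $Ef-G_0TEf$, and this has outgoing coefficient $-c\gamma^{-1}(b^{-1}+K)f$. Thus $S_0^{-1}S_V=1+bK$, and the formula for $\tau$ follows by continuation.

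For the second statement we use the factorization
\[
\tau(z)=e^{q(z)}H_V(\nh-z)/H_V(\nh+z),
\]
in which $q$ is a polynomial and $H_V$ is a Hadamard product over the resonances. It is proved in \cite[Prop.~3.1]{Borthwick} for a class of self-adjoint perturbations that includes smooth obstacles; see \cite[\S2.2]{BC} for bounded potentials. The denominator does not vanish for $z\ge a_0$.
\end{proof}

\subsection{Norm estimates}

\begin{lemma}\label{K.lemma}
For $z\in\calU$ with $\re z\ge0$, and for all $L\ge0$,
\begin{align}
\norm{K(z)}&\le C_1\abs z^{n-1}e^{2r_0\re z},\label{K.bound}\\
\norm{K(z)(1-\Pi_L)}&\le C_1\abs z^{n-1}\exp\left(3r_0\abs z-\tfrac12e^{-r_0}L\right),\label{K.tail}
\end{align}
with a constant $C_1\ge1$.
\end{lemma}

\begin{proof}
Since $e^{-r}\le p\le e^r$, the Hilbert--Schmidt norm of $\chi E(z)$ is at most $Ce^{r_0\abs{\re z}}$. This gives \eqref{K.bound}. For $r\le r_0$, formula \eqref{vl.def} gives
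\[
\abs{v_l(z;r)}\le Ce^{r_0\abs z}\frac{(\frac n2+\abs z)_l}{l!}\tanh^l(r_0/2).
\]
The binomial series shows that $(c)_l/l!\le x^{-l}(1-x)^{-c}$ for $c>0$ and $0<x<1$. Taking $x=1-e^{-r_0}$, we get $\abs{v_l(z;r)}\le Ce^{2r_0\abs z}(1+e^{-r_0})^{-l}$. The operator $\chi E(z)$ maps orthogonal harmonics to orthogonal functions, so \eqref{K.tail} follows.
\end{proof}

\begin{lemma}\label{strip.lemma}
For $z\in\calU$ with $\abs{\re z}<\frac18$ we have $\norm{F(z)}_1=O(\abs z^{n-1})$ and
\begin{equation}\label{reflect}
\tau(z)\det(1+\kappa F(-z))=\det(1+(1-\kappa)F(z))\quad\text{for all }\kappa\in\bbC.
\end{equation}
If $\re z=0$, then $1+F(z)$ is unitary. For $\abs{\re z}\le\frac1{16}$ and $\abs z\ge a_0$,
\begin{equation}\label{tau.strip}
\bigl|\log\abs{\tau(z)}\bigr|\le C\abs z^{n-1}\abs{\re z}.
\end{equation}
\end{lemma}

\begin{proof}
The trace norm bound follows from the Hilbert--Schmidt bound on $\chi E(\pm z)$. The resolvent identity gives $T(z)-T(-z)=T(z)[G_0(-z)-G_0(z)]T(-z)$. Inserting \eqref{stone}, we find
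\[
(1+F(z))(1+F(-z)^t)=1.
\]
This implies \eqref{reflect}. It also implies unitarity, because $F(-z)^t=F(z)^*$ for $\re z=0$. Finally, $\tau(z)\tau(-z)=1$ and $\log\abs{\tau}\le\norm F_1$, so the harmonic function $\log\abs\tau$ is $O(\abs z^{n-1})$ in the strip. It vanishes for $\re z=0$, and the interior gradient estimate gives \eqref{tau.strip}.
\end{proof}

\section{Counting real resonances}\label{count.sec}

For an integer $m\ge a_0$, let $Z_m$ be the number of zeros of $\tau$ in $(m,m+1)$, counted with multiplicity. By Proposition~\ref{tau.prop},
\begin{equation}\label{NZ}
N^\bbR(t)\ge\sum_{a_0\le m\le t-1}Z_m.
\end{equation}
For $l>m$, the function $b_l$ vanishes at $m$ and at $m+1$. Between these points it has the sign
\[
\epsilon_m:=(-1)^{m-n/2+1},
\]
which does not depend on $l$. All of our lower bounds rest on the following consequence.

\begin{prop}\label{cross.prop}
Let $a\in(m,m+1)$, and let $W$ be a subspace of some $\calP_L$ such that
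\[
-\epsilon_m\brak{K(a)f,f}>\brak{\abs{b(a)}^{-1}f,f}\quad\text{for all }f\in W\setminus\{0\}.
\]
Then $Z_m\ge2(\dim W-d_m)$.
\end{prop}

\begin{proof}
Let $J$ be the sign of the operator $b$ on $(m,m+1)$, which is constant there. For $x\in[m,m+1]$ set
\[
M(x):=\epsilon_m\bigl(J+\abs{b(x)}^{\frac12}K(x)\abs{b(x)}^{\frac12}\bigr).
\]
This is a self-adjoint family with $M(x)-1$ compact. It is norm-continuous, because $\abs{b}^{1/2}$ is bounded and strongly continuous and $K$ is compact and norm-continuous. Let $\nu(x)$ be the number of its negative eigenvalues.

At both endpoints, $M(x)$ is the identity on $\calP_m^\perp$. Hence $\nu(x)\le d_m$ near the endpoints. On the other hand, $M(a)$ is negative definite on $\abs{b(a)}^{-1/2}W$, so $\nu(a)\ge\dim W$.

For $x$ in the open interval, $\abs{b(x)}^{1/2}$ maps $\ker M(x)$ injectively into $\ker(1+F(x))$. The dimension of the latter is at most the order of vanishing of $\tau$ at $x$. Thus $\nu$ is locally constant away from the zeros of $\tau$, and near each zero it varies by at most the order of that zero. Since $\nu(x)\ge\dim W$ also holds for $x$ near $a$, we may assume $\tau(a)\ne0$. Each of $(m,a)$ and $(a,m+1)$ then contains at least $\dim W-d_m$ zeros.
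\end{proof}

\subsection{Poisson operator estimates}

\begin{lemma}\label{vl.lemma}
Fix $r>0$ and $\alpha>\varrho(r)$. There is $\delta>0$ such that
\[
\abs{\gamma(a)b_l(a)}\,v_l(a;r)^2\ge e^{\delta a}
\]
for all sufficiently large $a\in\bbN+\frac12$ and all $l\le a/\alpha-\nh$.
\end{lemma}

\begin{proof}
With $j=l+\nh-1$, the left side equals
\[
\frac a2\,\prod_{i=1}^j\frac{\abs{i^2-a^2}}{i^2}\ \biggl(\int_{-r}^re^{ay}\Bigl(\frac{\cosh r-\cosh y}{\sinh r}\Bigr)^jdy\biggr)^2.
\]
Put $x=j/a\in[0,1/\alpha]$. Because $a$ is a half-integer, Stirling's formula shows that the logarithm of the product is
\[
a\bigl[(1+x)\log(1+x)-(1-x)\log\abs{1-x}-2x\log x\bigr]+O(\log a).
\]
The logarithm of the integral is at least
\[
a\sup_{\abs y<r}\Bigl[y+x\log\frac{\cosh r-\cosh y}{\sinh r}\Bigr]-o(a),
\]
as we see by integrating near a point where the supremum is almost attained. This is uniform in $x$ by compactness. The logarithm of the whole expression is therefore at least $axH(1/x,r)-o(a)$. The function $xH(1/x,r)$ is continuous and positive on $[0,1/\alpha]$, its value at $x=0$ being $2r$.
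\end{proof}

The next lemma handles potentials that are not bounded below on any open set.

\begin{lemma}\label{remez.lemma}
For $0<\vep<1$ there is $\delta_\vep>0$ such that
\[
\int_\Omega f^2\,d\omega\ge\delta_\vep e^{-\vep L}\norm f_\infty^2
\]
whenever $L\ge1$, $f\in\calP_L$, and $S^n\setminus\Omega$ has measure at most $\delta_\vep$.
\end{lemma}

\begin{proof}
The Remez inequality \cite[Thm.~5.1.2]{BE} states that a real trigonometric polynomial of degree at most $L$, bounded by $1$ outside a set of length $\ell\le\frac\pi2$, is bounded everywhere by $e^{4L\ell}$. Apply it on each great circle through a maximum point of $\abs f$. For $f\ne0$, the set $\{\abs f>e^{-\vep L/2}\norm f_\infty\}$ meets each of these circles in a set of length at least $\vep/8$. Integrating in polar coordinates, we see that its measure is at least some $2\delta_\vep>0$. Its intersection with $\Omega$ has measure at least $\delta_\vep$.
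\end{proof}

\subsection{Perturbations of one sign}

\begin{proof}[Proof of Theorem~\ref{sign.thm}]
In the obstacle case, place the origin at the center of the inscribed ball and set $r_1=0$. Fix $r\in(r_1,r_2)$ and $\alpha>\varrho(r)$. Let $a=m+\frac12$ and $L=\lfloor a/\alpha-\nh\rfloor$. For $f\in\calP_L$, with components $f_l$ of degree $l$, put $u=E(a)f$. The integral of $u^2$ over the sphere of radius $r'$ is
\[
I(r')=\sum_lv_l(a;r')^2\norm{f_l}^2.
\]
The positive function $v_l$ vanishes at $r'=0$ and solves $v_l''=(a^2+j(j+1)/\sinh^2r')v_l$. Hence $e^{ar'}(v_l'-av_l)$ is nondecreasing and nonnegative, which gives
\begin{equation}\label{I.growth}
I(r'')\ge e^{2a(r''-r')}I(r')\quad\text{for }r''\ge r'.
\end{equation}
We claim that, with a sign depending only on the perturbation,
\begin{equation}\label{T.lower}
\pm\brak{T(a)u,u}\ge e^{-o(a)}I(r),
\end{equation}
uniformly for $f\in\calP_L$.

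In the potential case, take the sign that $V$ has on $\{r>r_1\}$. Since $\norm{G_V(a)}=O(a^{-2})$ on $L^2$, we have $\abs{\brak{G_V(a)Vu,Vu}}\le\frac12\int\abs Vu^2$ for large $a$. Thus
\[
\pm\brak{T(a)u,u}\ge\frac12\int_{\Hn\setminus B(r_1)}\abs Vu^2-\frac32\int_{B(r_1)}\abs Vu^2.
\]
By \eqref{I.growth}, the last integral is at most $Ce^{-2a(r-r_1)}I(r)$. Given $\vep$, there is $c>0$ such that, for a set of $r'\in(r,r_2)$ of positive measure, $\{\theta:\abs{V(r',\theta)}<c\}$ has measure at most $\delta_\vep$. Lemma~\ref{remez.lemma} and \eqref{I.growth} then bound the first integral below by $c_\vep e^{-\vep L}I(r)$. As $\vep$ is arbitrary, this proves \eqref{T.lower}.

For an obstacle $\mathcal O$ we must first define $T(z)$, for $\re z>\nh$. Given a solution $u$ of $\Delta_zu=0$, let $w$ be the $L^2$ solution outside $\mathcal O$ with the same Dirichlet, respectively Neumann, data as $u$. Extend $w$ by $u$ inside $\mathcal O$ and set $T(z)u:=\Delta_zw$, a distribution supported on $\del\mathcal O$. Then $u-G_0Tu=u-w$ is the perturbed eigenfunction. The operator $K(z)$ in \eqref{KF.def} has a smooth kernel, holomorphic in $z$, and the proof of Proposition~\ref{tau.prop} applies. Let $\del_\nu$ be the normal derivative pointing out of $\mathcal O$. For two solutions $u,u'$, Green's formula gives
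\[
\begin{split}
\brak{T(a)u,u'}&=\int_{\del\mathcal O}(w\,\del_\nu u'-u'\del_\nu w)\\
&=\pm\int_{\Hn\setminus\del\mathcal O}\left[\nabla w\cdot\nabla w'+(a^2-\tfrac{n^2}4)ww'\right].
\end{split}
\]
Here the boundary values of $w$ are taken from the exterior, and the sign is $+$ for Dirichlet and $-$ for Neumann conditions. Thus $K(a)$ is real and symmetric, so Proposition~\ref{cross.prop} applies too. Moreover $\pm\brak{T(a)u,u}\ge\int_{\mathcal O}u^2\ge(r_2-r)I(r)$, which proves \eqref{T.lower}.

In both cases, \eqref{T.lower} and Lemma~\ref{vl.lemma} show that $K(a)$ is definite on $\calP_L$ for large $m$, with a sign independent of $m$, and that
\[
\abs{\brak{K(a)f,f}}\ge e^{\delta a-o(a)}\brak{\abs{b(a)}^{-1}f,f}.
\]
Proposition~\ref{cross.prop} therefore applies with $W=\calP_L$ for all large $m$ of one parity. For these,
\[
Z_m\ge2(d_L-d_m)=\frac4{n!}\left(\alpha^{-n}-1+o(1)\right)m^n.
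\]
Insert this in \eqref{NZ}, and then let $\alpha\to\varrho(r)$ and $r\to r_2$.
\end{proof}

\subsection{Sharpness}\label{sharp.sec}

Let $V$ be the characteristic function of a ball of radius $r$. By \cite[Thms.~1.2 and 7.3]{BC}, the number of resonances with $\abs{\zeta-\nh}\le t$ in the sector of half-angle $\theta$ about the negative real direction is asymptotic to
\[
\biggl[\frac{h'(\theta)-h'(-\theta)}{2\pi(n+1)}+\frac{n+1}{2\pi}\int_{-\theta}^\theta h\biggr]t^{n+1},
\]
where
\[
h(\theta)=\frac2{(n-1)!}\int_0^\infty\frac{[H(xe^{i\theta},r)]_+}{x^{n+2}}\,dx
\]
and $H$ is extended to complex $\alpha$ as in \cite{BC}. The one-sided derivatives of $H(xe^{i\theta},r)$ at $\theta=0$ are $\pm\pi x$ for $x<1$ and zero for $x>1$. Hence $h'(0\pm)=\pm\frac{2\pi}{n!}[\varrho(r)^{-n}-1]_+$. Letting $\theta\to0$, we obtain equality in \eqref{sign.bound} if $r=r_2>\log(1+\sqrt2)$, and $N_V^\bbR(t)=o(t^{n+1})$ if $r\le\log(1+\sqrt2)$. So the corner of the indicator function in \cite{BC} is accounted for by real resonances. This remark is not used below.

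\section{Scattering matrix asymptotics on the critical line}\label{asym.sec}

For fixed $\omega\in S^n$ we introduce coordinates on $\Hn$ by
\[
y:=\log p(x,\omega),\qquad \xi:=d_\omega\log p(x,\omega)\in T^*_\omega S^n.
\]
Then $(\xi,e^y)$ are upper half-space coordinates, with $\omega$ at infinity and the origin at $(0,1)$, and $p^n\,dx=d\xi\,dy$. Each vertical line is a geodesic ending at $\omega$, with arclength parameter $y$. This identifies $T^*S^n$ with the space of oriented geodesics. The ball $B(r_0)$ lies in $\{\abs y\le r_0\}$, and it meets exactly the geodesics with $\abs\xi<\sinh r_0$.

For a function $q(x,\omega)$ we define the X-ray transform $Xq(\omega,\xi):=\int q\,dy$. Since $\int p^n\,d\omega=\abs{S^n}$, a function $f$ of $x$ alone satisfies
\begin{equation}\label{santalo}
\int_{T^*S^n}Xf\,d\omega\,d\xi=\abs{S^n}\int_{\Hn}f\,dx.
\end{equation}
We write $\abs\Gamma$ for the Liouville measure $d\omega\,d\xi$ of a set $\Gamma\subset T^*S^n$. This section is devoted to the following estimate.

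\begin{prop}\label{rank.prop}
For $V\in L^\infty_{\rm cpt}(\Hn,\bbR)$ let $\Gamma:=\{XV\ne0\}$. If $V$ is smooth, we may take instead $\Gamma:=\{X(V^2)>0\}$. For all sufficiently large $\lambda>0$, the operator $F(i\lambda)$ has at least $\frac13(\lambda/2\pi)^n\abs\Gamma$ singular values greater than $\lambda^{-4}$.
\end{prop}

The first case is a weak hyperbolic version of the theorem of Bulger--Pushnitski \cite{BP}. The second case is what allows Theorem~\ref{main.thm} to dispense with any nondegeneracy assumption.

\subsection{Symbol calculus}

We use the semiclassical calculus of \cite[Chs.~4 and 14]{Zworski:book}, with $h=1/\lambda$. For a compactly supported $q(x,\omega)$, let $Q(q)$ be the operator on $L^2(S^n)$ with kernel
\[
Q(q)(\omega',\omega):=\Bigl(\frac\lambda{2\pi}\Bigr)^n\int p(x,\omega')^{\frac n2-i\lambda}p(x,\omega)^{\frac n2+i\lambda}q(x,\omega)\,dx.
\]
We call a smooth $q$ \emph{flat over} $\Sigma\subset T^*S^n$ if, as a function of $(\omega,\xi,y)$, it vanishes to infinite order on $\Sigma\times\bbR$.

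\begin{lemma}\label{symbol.lemma}
Suppose that $\mathcal A=\sum_{i=0}^Nh^iQ(q_i)+O(h^{N+1})$ in operator norm, with $q_i\in C_0^\infty(\Hn\times S^n)$. Let $\Sigma\subset T^*S^n$ be compact. Assume that $q_0,\dots,q_{N-1}$ are flat over $\Sigma$, and that $\abs{Xq_N}>c>0$ on $\Sigma$. Then $\mathcal A$ has at least $(2\pi h)^{-n}(\abs\Sigma-o(1))$ singular values greater than $ch^N$.
\end{lemma}

\begin{proof}
We first identify $Q(q)$ for smooth $q$. The gradient of $\log p(\cdot,\omega)$ is the unit vector field pointing toward $\omega$. By nonstationary phase, the kernel is thus $O(h^\infty)$, with all derivatives, away from $\omega=\omega'$. Near the diagonal, write in local coordinates
\[
\log p(x,\omega)-\log p(x,\omega')=(\omega-\omega')\cdot\eta(x,\omega,\omega'),\qquad \eta(x,\omega,\omega)=\xi.
\]
For $\omega'$ close to $\omega$ we may use $(\eta,y)$ as coordinates on the support of $q$. Integration in $y$ puts the kernel in the form
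\[
(2\pi h)^{-n}\int e^{i(\omega-\omega')\cdot\eta/h}\,\tilde q(\omega,\omega',\eta)\,d\eta,
\]
with $\tilde q$ smooth and compactly supported. Thus $Q(q)$ is a compactly microlocalized pseudodifferential operator. Since $p^ndx=d\xi\,dy$, its principal symbol is $Xq$, up to the reflection $\xi\mapsto-\xi$, which we suppress. If $q$ is flat over $\Sigma$, then $\tilde q$ vanishes to infinite order at $(\omega,\omega,\xi)$ for $(\omega,\xi)\in\Sigma$. In that case every term of the symbol expansion vanishes to infinite order on $\Sigma$.

Now choose a symbol $0\le\psi\le1$ in the class $S_{1/4}$, equal to $1$ on $\Sigma$ and supported within distance $h^{1/4}$ of $\Sigma$. Let $\Psi$ be a self-adjoint quantization of $\psi$. For $i<N$, the symbol of $Q(q_i)$ is $O(h^\infty)$ with all derivatives on the support of $\psi$, and so $Q(q_i)\Psi=O(h^\infty)$. On a fixed neighborhood of $\Sigma$, the operator $Q(q_N)$ has a microlocal inverse of norm at most $1/c'$, for some $c'>c$. Hence
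\begin{equation}\label{APsi}
\norm{\mathcal A\Psi f}\ge h^N\bigl(c'\norm{\Psi f}-O(h)\norm f\bigr).
\end{equation}
Since $\Sigma$ is compact, the measure of the support of $\psi$ tends to $\abs\Sigma$. It follows that
\[
\norm\Psi\le1+o(1),\qquad\norm\Psi_2^2=(2\pi h)^{-n}(\abs\Sigma+o(1)),\qquad\norm{\Psi^2-\Psi}_2^2=o(h^{-n}).
\]
The last estimate shows that eigenvalues below $\frac12$ contribute $o(h^{-n})$ to $\norm\Psi_2^2$. The spectral subspace of $\Psi$ for $[\frac12,\infty)$ therefore has dimension at least $(2\pi h)^{-n}(\abs\Sigma-o(1))$. Each element $g$ of this subspace can be written $g=\Psi f$ with $\norm f\le2\norm g$, and \eqref{APsi} completes the proof.
\end{proof}

We will apply this lemma to
\[
\mathcal A:=(\lambda/2\pi)^nE(-i\lambda)^tT(i\lambda)E(i\lambda),
\]
noting that $F(i\lambda)$ is the product of $\mathcal A$ and a scalar of the form $\frac{i}{2\lambda}(1+O(\lambda^{-2}))$. We may assume that $\abs\Gamma>0$.

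\subsection{Bounded potentials}

\begin{proof}[Proof of Proposition~\ref{rank.prop} (part one)]
Let $\Gamma=\{XV\ne0\}$. By \eqref{G0.est} and \eqref{stone} we have $\norm{\chi E(\pm i\lambda)}^2=O(\lambda^{-n})$, and so $\mathcal A=Q(V)+O(h)$.

Choose $\delta>0$ such that $\{\abs{XV}>4\delta\}$ has measure greater than $\frac34\abs\Gamma$. Write $V=V_1+V_2$, with $V_1\in C_0^\infty$ and $\norm{V_2}_{L^1}$ small. By \eqref{santalo} we can arrange that $\Sigma:=\{\abs{XV_1}\ge3\delta\}$ has measure greater than $\frac23\abs\Gamma$. By Lemma~\ref{symbol.lemma} with $N=0$, at least $\frac23(2\pi h)^{-n}\abs\Gamma$ singular values of $Q(V_1)$ exceed $2\delta$.

Factoring $Q(V_2)$ into two Hilbert--Schmidt operators gives
\[
\norm{Q(V_2)}_1\le(2\pi h)^{-n}\abs{S^n}\norm{V_2}_{L^1}.
\]
We can thus also arrange that at most $\frac14(2\pi h)^{-n}\abs\Gamma$ singular values of $Q(V_2)$ exceed $\delta$. It follows that at least $\frac13(2\pi h)^{-n}\abs\Gamma$ singular values of $\mathcal A$ exceed $\delta/2$.
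\end{proof}

\subsection{Smooth potentials}

For smooth $V$ we carry the eikonal expansion to third order. (For its Euclidean form, see Wallace \cite{Wallace}.) In the coordinates $(\xi,y)$,
\[
-\Delta=\del_y^2-n\del_y+D,\qquad D:=e^{2y}\sum_i\del_{\xi_i}^2.
\]
With $s=\nh+z$ and $\calL:=\del_y^2+D$, this gives
\begin{equation}\label{conj}
(\Delta_z+V)(p^sA)=-p^s(2z\del_y+\calL-V)A.
\end{equation}
There is a unique formal solution $A=\sum_{j\ge0}(2z)^{-j}A_j$ with $A_0=1$ and $A_j=0$ for $j\ge1$, $y\ge r_0$. It is determined by $\del_yA_{j+1}=(V-\calL)A_j$. For $j\ge1$, the functions $A_j$ are smooth in $(x,\omega)$ and supported in $\{\abs\xi\le\sinh r_0\}$.

\begin{lemma}\label{eikonal.lemma}
For $y<-r_0$ we have $A_1=-XV$. Suppose that $XV$ vanishes to infinite order at $(\omega,\xi)$. Then at each point $(\omega,\xi,y)$ with $y<-r_0$, the functions $A_1$ and $A_2$ vanish to infinite order, and
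\[
A_3(\omega,\xi,y)\ge X(V^2)(\omega,\xi).
\]
\end{lemma}

\begin{proof}
Write $\log A=\sum_{j\ge1}(2z)^{-j}\Phi_j$. The transport equations become
\[
\del_y\Phi_1=V,\qquad\del_y\Phi_2=-\calL\Phi_1,\qquad\del_y\Phi_3=-\calL\Phi_2-\abs{\nabla\Phi_1}^2,
\]
where $\abs{\nabla\Phi_1}^2=(\del_y\Phi_1)^2+e^{2y}\abs{\del_\xi\Phi_1}^2\ge V^2$ because $V$ is real. Set $I_j:=\int_y^\infty D^jV\,dy'$. Using $\del_yD=D(\del_y+2)$, we check by differentiation that
\begin{align*}
\Phi_1&=-I_0,\\
\Phi_2&=-V+\tfrac12(DI_0-I_1),\\
\Phi_3&=-\del_y\Phi_2-I_1-\tfrac18(D^2I_0-2DI_1+I_2)+\int_y^\infty\abs{\nabla\Phi_1}^2dy'.
\end{align*}
For $y<-r_0$, integration by parts in $y$ gives
\[
I_0=XV,\qquad I_1=-X(\Delta V),\qquad I_2=X(\Delta^2V)+(2n+4)X(\Delta V).
\]
The X-ray transform commutes with isometries, and $\Delta$ is the action of the Casimir element on $\Hn$. Hence $X\Delta=\mathcal CX$, where $\mathcal C$ is the differential operator by which the Casimir element acts on the space of geodesics. So $I_0$, $I_1$, and $I_2$ vanish to infinite order at the points in question. The same is then true of $A_1=\Phi_1$ and $A_2=\Phi_2+\frac12\Phi_1^2$, and at these points
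\[
A_3=\Phi_3=\int_y^\infty\abs{\nabla\Phi_1}^2dy'\ge X(V^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rank.prop} (part two)]
Let $z=i\lambda$ and $A':=\sum_{j=1}^{n+3}(2z)^{-j}A_j$. Choose a smooth nondecreasing function $\vartheta(y)$, equal to $0$ for $y\le-r_0-2$ and to $1$ for $y\ge-r_0-1$. The function $w:=\vartheta p^sA'$ has compact support. By \eqref{conj},
\[
(\Delta_z+V)w=-Vp^s+p^sq+O(\lambda^{-n-3}),\qquad q:=-(2z\vartheta'+2\vartheta'\del_y+\vartheta'')A',
\]
where the error is uniform and supported in a fixed compact set. Apply $1-VG_V=1-TG_0$ to this equation. The result is
\begin{equation}\label{Tp}
Tp^s=p^sq-TG_0(p^sq)-\Delta_zw+O_{L^2}(\lambda^{-n-3}),
\end{equation}
uniformly in $\omega$.

By \eqref{G0.kernel}, $G_0(p^sq)(x)$ is an oscillatory integral in $x'$ with phase $y(x')-\dist(x,x')$. At a stationary point the geodesic from $x$ through $x'$ continues to $\omega$, which forces $y(x')>y(x)$. This cannot happen when $x$ is in the support of $\chi$ and $x'$ is in the support of $q$. Hence $\chi G_0(p^sq)=O(\lambda^{-\infty})$. Also $E(-z)^t\Delta_zw=0$, since $w$ has compact support. We conclude from \eqref{Tp} that
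\[
\mathcal A=Q(q)+O(h^3)=Q(q_0)+\tfrac h{2i}Q(q_1)-\tfrac{h^2}4Q(q_2)+O(h^3),
\]
where $q_0=-\vartheta'A_1$ and $q_j=-\vartheta'A_{j+1}-(2\vartheta'\del_y+\vartheta'')A_j$ for $j=1,2$.

Let $\Gamma_0$ be the set where $XV$ vanishes to infinite order. Lemma~\ref{eikonal.lemma} shows that $Xq_0=XV$, that $q_0$ and $q_1$ are flat over $\Gamma_0$, and that $-Xq_2\ge X(V^2)$ on $\Gamma_0$. The zeros of finite order of a smooth function lie in a countable union of hypersurfaces. Hence, for $\Gamma=\{X(V^2)>0\}$, one of the sets $\{XV\ne0\}$ and $\Gamma\cap\Gamma_0$ has measure at least $\frac12\abs\Gamma$. Choose a compact subset $\Sigma$ of that set with $\abs\Sigma>\frac13\abs\Gamma$, and apply Lemma~\ref{symbol.lemma} with $N=0$ or $N=2$, respectively. In either case, $F(i\lambda)$ has at least $\frac13(\lambda/2\pi)^n\abs\Gamma$ singular values greater than $c\lambda^{-3}$.
\end{proof}

\section{Growth in the physical half-plane}\label{growth.sec}

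We next move the lower bound off the critical line. For this it would be natural to use subharmonicity in a disk centered on the line, but $F$ has poles in the left half of such a disk. The identity \eqref{reflect} allows us to remove them.

\begin{prop}\label{growth.prop}
Fix $c>0$ and let $k=\lfloor c\lambda^n\rfloor$. Suppose that $\sigma_{3k}(F(i\lambda))\ge\lambda^{-4}$ for all large $\lambda$. Then for all large $\lambda$ there is a point $z_0$ such that
\[
\abs{z_0-i\lambda}=\tfrac\lambda2,\qquad\re z_0\ge\sqrt\lambda,\qquad\norm{\Lambda^kF(z_0)}\ge e^{-k\re z_0}.
\]
\end{prop}

\begin{proof}
Let $\kappa:=\lambda^8$ and $g_j(z):=\tr\Lambda^jF(z)$, so that $\det(1+\kappa F)=\sum_j\kappa^jg_j$. We define two holomorphic functions on $\calU$ by
\[
g(z):=\sum_{j\ge k}\kappa^jg_j(z),\qquad\tilde g(z):=\sum_{j\ge k}g_j(z)\sum_{i=k}^j\binom ji(-\kappa)^i.
\]
Comparing powers of $\kappa$ in \eqref{reflect} shows that $\tilde g(z)=\tau(z)g(-z)$ for $\abs{\re z}<\frac18$. On a neighborhood of the disk $\abs{z-i\lambda}\le\lambda/2$, set
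\[
v(z):=\begin{cases}\log\abs{g(z)}&\re z\ge0,\\ \log\abs{\tilde g(-z)}+C_2\lambda^{n-1}\abs{\re z}&\re z<0.\end{cases}
\]
If $C_2$ is large enough, then \eqref{tau.strip} shows that near the imaginary axis
\[
v(z)=\log\abs{g(z)}+\max\left\{0,\ \log\abs{\tau(-z)}-C_2\lambda^{n-1}\re z\right\}.
\]
Hence $v$ is subharmonic.

We first estimate $v$ at the center. Since $1+F(i\lambda)$ is unitary, $F(i\lambda)$ is normal, and each of its eigenvalues $\mu$ satisfies $\abs{1+\kappa\mu}^2=1+\kappa(\kappa-1)\abs\mu^2$. The hypothesis then gives $\abs{\det(1+\kappa F(i\lambda))}\ge\lambda^{9k}$. The terms with $j<k$ contribute at most $\kappa^k\exp\norm{F(i\lambda)}_1\le\lambda^{8k}e^{C\lambda^{n-1}}$. Therefore
\begin{equation}\label{v.center}
v(i\lambda)\ge0.
\end{equation}

Now let $z$ lie on the right half of the boundary circle. Write $\sigma_i=\sigma_i(F(z))$, and $\sigma_I=\prod_{i\in I}\sigma_i$ for a finite set $I$. The singular values at $\bar z$ are the same, and $\abs{g_j}\le\sum_{\#I=j}\sigma_I$. Thus both $\abs{g(z)}$ and $\abs{\tilde g(\bar z)}$ are bounded by
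\[
S(z):=\sum_{\#I\ge k}(2\kappa)^{\#I}\sigma_I.
\]
Set
\begin{equation}\label{L.def}
L:=\lceil10r_0e^{r_0}\lambda\rceil.
\end{equation}
For $l\ge L$ and $i>d_l$, the estimate \eqref{K.tail} gives $\sigma_i\le C\lambda^{n-1}\exp(-e^{-r_0}l/20)$. We use \eqref{K.bound} for $i\le d_L$. For fixed $\vep\in(0,1]$, the result is
\begin{equation}\label{prod.bound}
\sum_i\log(1+2\kappa\sigma_i^\vep)\le2\vep r_0d_L\re z+O(\lambda^n\log\lambda).
\end{equation}
If $\re z<\sqrt\lambda$, then the case $\vep=1$ gives $\log S(z)\le C\lambda^{n+1/2}$.

Suppose that the conclusion fails, and let $\re z\ge\sqrt\lambda$. Then $\sigma_1\cdots\sigma_k<e^{-k\re z}$. In particular $\sigma_k<1$, and so $\sigma_I\le e^{-k\re z}$ whenever $\#I\ge k$. It follows that
\[
S(z)\le e^{-(1-\vep)k\re z}\prod_i(1+2\kappa\sigma_i^\vep).
\]
Because $d_L=O(k)$, we can fix $\vep$ so small that \eqref{prod.bound} gives $\log S(z)\le-\frac k2\re z+O(\lambda^n\log\lambda)$. On the whole circle we therefore have
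\[
v(z)\le-\tfrac k2\abs{\re z}+C\lambda^{n+1/2}.
\]
The mean value of the right side is $-k\lambda/2\pi+C\lambda^{n+1/2}$, which is negative for large $\lambda$. This contradicts \eqref{v.center}.
\end{proof}

\section{Real resonances for potentials of arbitrary sign}\label{final.sec}

Theorems~\ref{main.thm} and~\ref{generic.thm} are both consequences of the following result.

\begin{theorem}\label{xray.thm}
There is a constant $R_n$ with the following property. Let $V\in L^\infty(\Hn,\bbR)$ be supported in a closed ball of radius $r_0\ge R_n$, and let $\Gamma$ be as in Proposition~\ref{rank.prop}. If
\begin{equation}\label{Gamma.hyp}
\abs\Gamma\ge9(2\pi)^ne^{0.89\,nr_0},
\end{equation}
then
\[
\liminf_{t\to\infty}\frac{N_V^\bbR(t)}{t^{n+1}}\ge\tfrac13e^{-r_0/3}.
\]
\end{theorem}

In the proof we first take $r_0$ large, depending only on $n$, and then take $\lambda$ large, depending on $V$. Set
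\[
\beta:=r_0/9,\qquad k:=\lfloor(e^{0.89r_0}\lambda)^n\rfloor,
\]
and define $L$ by \eqref{L.def}. The only property of the number $0.89$ that we use is that it exceeds $8/9$. By \eqref{K.bound}, the operator
\[
\Theta(z):=\frac{K(z)}{C_1z^{n-1}e^{2r_0z}}
\]
is a contraction for $\re z\ge a_0$. For a subspace $W\subset\calP_L$, let $\Theta_W(z)$ be the matrix of its compression to $W$ in a real orthonormal basis. This matrix is real and symmetric when $z$ is real.

\subsection{A real subspace of nearly maximal growth}

\begin{lemma}\label{W.lemma}
Under the hypotheses of Theorem~\ref{xray.thm}, for all large $\lambda$ there are a subspace $W\subset\calP_L$ of dimension $k'\in[k/2,k]$ and a point $z_0$, with $\abs{z_0}\le\frac32\lambda$ and $\re z_0\ge\sqrt\lambda$, such that
\[
-\log\abs{\det\Theta_W(z_0)}\le2k'\beta\,(\re z_0-a_0).
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{rank.prop} and \eqref{Gamma.hyp}, we may apply Proposition~\ref{growth.prop}. Let $z_0$ be the point it provides, and write $x_0=\re z_0$. For $i>0$ we have $\log\abs{(i+z_0)/(i-z_0)}\ge2ix_0/(i+\abs{z_0})^2$. Summing over $i$ in \eqref{bl.def} gives
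\[
-\log\abs{b_l(z_0)}\ge2x_0\Bigl(\log\frac{l+1}\lambda-C_n\Bigr).
\]
The numbers $\abs{b_l(z_0)}$ decrease with $l$, and $d_l\le C_n(l+1)^n$. Hence
\[
-\log\norm{\Lambda^kb(z_0)}\ge2x_0\sum_{i=1}^k\Bigl(\log\frac{i^{1/n}}\lambda-C_n\Bigr)\ge2kx_0(0.89r_0-C_n).
\]
Since $F=bK$, it follows that $\log\norm{\Lambda^kK(z_0)}\ge2kx_0(0.89r_0-C_n)$.

Let $K_L:=\Pi_LK(z_0)\Pi_L$. By \eqref{K.tail} and the symmetry of $K$, we have $\norm{K(z_0)-K_L}\le1$, so that $\sigma_i(K(z_0))\le2\max\{1,\sigma_i(K_L)\}$. Let $k'$ be the number of $i\le k$ with $\sigma_i(K_L)\ge1$. After increasing $C_n$, we get
\begin{equation}\label{KL.lower}
\log\Vert\Lambda^{k'}K_L\Vert\ge2kx_0(0.89r_0-C_n).
\end{equation}
By \eqref{K.bound}, the left side is at most $k'(2r_0x_0+O(\log\lambda))$. For $r_0$ large this forces $k'\ge k/2$.

In a real orthonormal basis of $\calP_L$, the matrix $K_L$ is complex symmetric. By the Takagi factorization, there is a matrix $U=U_1+iU_2$ with $k'$ orthonormal columns, and with $U_1,U_2$ real, such that $\det(U^tK_LU)=\Vert\Lambda^{k'}K_L\Vert$. The polynomial
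\[
\varphi(x):=\det\left[(U_1+xU_2)^tK_L(U_1+xU_2)\right]
\]
has degree at most $2k'$. Bernstein's bound for the growth of a polynomial off an interval gives a point $x\in[-1,1]$ with $\abs{\varphi(x)}\ge(1+\sqrt2)^{-2k'}\abs{\varphi(i)}$. Let $W$ be the range of $U_1+xU_2$. This real matrix has rank $k'$ and norm at most $2$. Hence the compression of $K(z_0)$ to $W$ has determinant of modulus at least $25^{-k'}\Vert\Lambda^{k'}K_L\Vert$. By \eqref{KL.lower},
\[
-\log\abs{\det\Theta_W(z_0)}\le2k'x_0(0.11r_0+C_n)+O(k'\log\lambda).
\]
Since $0.11<1/9$ and $x_0\ge\sqrt\lambda$, the lemma follows.
\end{proof}

\subsection{Counting sign changes}

\begin{proof}[Proof of Theorem~\ref{xray.thm}]
Take $W$, $k'$, and $z_0$ from Lemma~\ref{W.lemma}, and set
\[
m_1:=\lceil e^{5\beta}\lambda\rceil,\qquad m_2:=\lfloor e^{8\beta}\lambda\rfloor.
\]
For $m_1\le m\le m_2$, let $a_m$ maximize $\abs{\det\Theta_W}$ on $[m+0.01,m+0.99]$. Then $\Theta_W(a_m)$ is invertible, and
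\begin{equation}\label{am.choice}
-\log\abs{\det\Theta_W(a_m)}\le\frac1{0.98}\int_m^{m+1}\bigl(-\log\abs{\det\Theta_W(a)}\bigr)\,da.
\end{equation}
We introduce three counts:
\begin{itemize}
\item $\nu_m$, the number of negative eigenvalues of $\epsilon_m\Theta_W(a_m)$;
\item $u_m$, the number of eigenvalues of $\Theta_W(a_m)$ with modulus at most $e^{-8\beta a_m}$;
\item $e_m$, the number of zeros of $\det\Theta_W$ in $(a_m,a_{m+1})$, with multiplicity.
\end{itemize}

Split the product \eqref{bl.def} at $i=2a_m$. Since $a_m$ is at distance at least $0.01$ from the integers, we find for $l\le L$ that
\[
-\log\abs{b_l(a_m)}\le2a_m\bigl(\log(L/a_m)+C_n\bigr)\le2a_m(4\beta+\log r_0+C_n)<10\beta a_m.
\]
Consider the subspace of $W$ spanned by eigenvectors of $\epsilon_m\Theta_W(a_m)$ with eigenvalue below $-e^{-8\beta a_m}$. Its dimension is at least $\nu_m-u_m$. Because $2r_0=18\beta$, we have $-\epsilon_m\brak{K(a_m)f,f}\ge e^{10\beta a_m}\norm f^2$ on this subspace. Proposition~\ref{cross.prop} gives
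\[
Z_m\ge2(\nu_m-u_m-d_m).
\]
Since $\epsilon_{m+1}=-\epsilon_m$, the matrix $\epsilon_m\Theta_W(a_{m+1})$ has $k'-\nu_{m+1}$ negative eigenvalues. This number differs from $\nu_m$ by at most $e_m$. Hence
\begin{equation}\label{two.intervals}
\tfrac12(Z_m+Z_{m+1})\ge k'-e_m-u_m-u_{m+1}-2d_{m+1}.
\end{equation}

To control $e_m$ and $u_m$, we apply Proposition~\ref{blaschke.prop} to $f(z)=\det\Theta_W(z+a_0)$ at the point $z_*=z_0-a_0$. By Lemma~\ref{W.lemma}, the quantity $\mu$ in that proposition is at most $2k'\beta$. The condition $m_1-a_0\ge100\abs{z_*}$ holds for $r_0$ large. From \eqref{zeros.est} we obtain, for large $\lambda$,
\[
\sum_{m=m_1}^{m_2-1}\frac{e_m}m\le1.05\,k'\beta.
\]
As $\Theta_W$ is a contraction, $8\beta a_mu_m\le-\log\abs{\det\Theta_W(a_m)}$. We also have $\log(m_2/m_1)=3\beta+o(1)$. Thus \eqref{am.choice} and \eqref{log.est} give
\[
\sum_{m=m_1}^{m_2}\frac{u_m}m\le\frac{1+o(1)}{0.98\cdot8\beta}\;2k'\beta\,(3.15\beta+C_n)\le k'(0.81\beta+C_n).
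\]
Finally, $8\beta<0.89r_0$ implies
\begin{equation}\label{k.lower}
k'\ge\tfrac13(e^{8\beta}\lambda)^n,
\end{equation}
and so $\sum_{m_1\le m<m_2}d_{m+1}/m\le C_nm_2^n\le C_nk'$.

Divide \eqref{two.intervals} by $m$ and sum over $m_1\le m<m_2$. By \eqref{NZ} and the three estimates above,
\[
\frac{N_V^\bbR(m_2+1)}{m_1}\ge k'\bigl[(3-1.05-1.62)\beta-C_n\bigr]\ge k',
\]
provided $r_0$ is large. Given a large $t$, choose $\lambda=e^{-8\beta}(t-1)$. Then \eqref{k.lower} yields
\[
N_V^\bbR(t)\ge m_1k'\ge\tfrac13e^{-3\beta}(t-1)^{n+1}.\qedhere
\]
\end{proof}

\subsection{Large supports and generic potentials}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
Let $r_0$ be the radius of $B$. The hypothesis \eqref{vol.hyp} forces $\vol B\ge C_n^{10}$, so that $r_0\ge R_n$ if $C_n$ is large. In Proposition~\ref{rank.prop} we may take $\Gamma=\{X(V^2)>0\}$. Indeed, this is allowed for smooth $V$, and for $V$ of one sign it agrees with $\{XV\ne0\}$. A geodesic meets $B$ in a segment of length at most $2r_0$. Applying \eqref{santalo} to the characteristic function of $\{V\ne0\}$, we therefore get
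\[
2r_0\abs\Gamma\ge\abs{S^n}\vol\{V\ne0\}.
\]
Since $\vol B\asymp e^{nr_0}$, condition \eqref{Gamma.hyp} holds if $C_n$ is large. The result now follows from Theorem~\ref{xray.thm} and \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic.thm}]
The geodesics meeting $B=B(r_0)$ form the set $\Gamma_B=\{\abs\xi<\sinh r_0\}$, whose measure is a dimensional constant times $\sinh^nr_0$. For $r_0$ large, every $V\in\mathcal G$ thus satisfies \eqref{Gamma.hyp}, and so $N_V(t)\asymp t^{n+1}$.

If $V_i\to V$ in $L^\infty(B)$, then $XV_i\to XV$ almost everywhere. By Fatou's lemma, the measure of $\{XV\ne0\}$ is lower semicontinuous in $V$, and so $\mathcal G$ is open. For any $V$, the sets $\Gamma_B\cap\{X(V+c\chi)=0\}$ are disjoint for distinct $c\in\bbR$, because $X\chi>0$ on $\Gamma_B$. At most one of them can fill two thirds of $\Gamma_B$. Hence $V+c\chi\in\mathcal G$ for all $c$ with at most one exception, and $\mathcal G$ is dense.
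\end{proof}

\appendix
\section{Bounded analytic functions in a half-plane}

The following estimates are consequences of the canonical factorization. We give the proof because the numerical constants matter in \S\ref{final.sec}, as does the uniformity when $z_*$ is close to the boundary.

\begin{prop}\label{blaschke.prop}
Let $f$ be holomorphic for $\re z>0$, with $\abs f\le1$ and $f(z_*)\ne0$. Set $\mu:=-\log\abs{f(z_*)}/\re z_*$, and suppose that $100\abs{z_*}\le t_1<t_2$. Then the real zeros $\zeta$ of $f$, counted with multiplicity, satisfy
\begin{equation}\label{zeros.est}
\sum_{\zeta\ge t_1}\frac1\zeta\le0.52\,\mu.
\end{equation}
Moreover, with an absolute constant $C$,
\begin{equation}\label{log.est}
\int_{t_1}^{t_2}\frac{-\log\abs{f(a)}}{a^2}\,da\le\mu\Bigl(1.05\log\frac{t_2}{t_1}+C\Bigr).
\end{equation}
\end{prop}

\begin{proof}
The Green function $\mathsf g(z,\zeta):=\log\abs{(z+\bar\zeta)/(z-\zeta)}$ of the half-plane satisfies
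\begin{equation}\label{green}
\frac{2\re z\,\re\zeta}{\abs{z+\bar\zeta}^2}\le\mathsf g(z,\zeta)\le\frac{2\re z\,\re\zeta}{\abs{z-\zeta}^2}.
\end{equation}
The canonical factorization gives
\begin{equation}\label{canonical}
-\log\abs{f(z)}=c\re z+\sum_{f(\zeta)=0}\mathsf g(z,\zeta)+\int_\bbR\frac{2\re z}{\abs{z-iy}^2}\,d\nu(y),
\end{equation}
with $c\ge0$ and $\nu$ a positive measure. By \eqref{green}, a real zero $\zeta\ge t_1$ contributes at least $2/(1.01^2\zeta)$ to $\mu$. This proves \eqref{zeros.est}.

Both sides of \eqref{log.est} are additive, so it is enough to treat the terms of \eqref{canonical} separately. The linear term is immediate. The Poisson kernel is the limit of $\mathsf g(z,\zeta)/\re\zeta$ as $\zeta\to iy$. By Fatou's lemma, it thus suffices to consider a single term $\mathsf g(\cdot,\zeta)$.

Let $x=\re\zeta$ and $R=\max\{\abs\zeta,t_1\}$. By \eqref{green}, this term contributes at least $2x/(1.01R)^2$ to $\mu$. If $t_1\le a\le R/100$, then $R=\abs\zeta$ and $\mathsf g(a,\zeta)\le2ax/(0.99R)^2$. Since $(1.01/0.99)^2<1.05$, this range accounts for the logarithmic term in \eqref{log.est}.

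It remains to show that the range $a\ge R/100$ contributes $O(x/R^2)$ to the integral. Where $\abs{a-\zeta}\ge a/2$, this follows from $\mathsf g(a,\zeta)\le8x/a$. Where $\abs{a-\zeta}<a/2$, we have $\frac23x<a<2x$, and hence $x\ge R/200$. There $\mathsf g(a,\zeta)\le\log\abs{(a+x)/(a-x)}$, so the contribution is $O(1/x)=O(x/R^2)$.
\end{proof}

\end{document}
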